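# Counting polynomials with given fixed-point multipliers by one deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sugiyama determined the fibres of the map sending a complex polynomial without multiple fixed points to its fixed-point multipliers. The hard part of his proof is an excess-intersection computation. We replace it by one explicit system of equations of degrees $1,\dots,d$. All its solutions are simple, and their coordinates cluster at the $d$-th roots of unity. Sorting the $d!$ solutions by their clusters gives the count. We deduce all three of Sugiyama's main theorems.

## 1. The theorems

Let $d\ge2$, and let $\mathrm{MP}'_d$ be the space of affine conjugacy classes of polynomials $f$ of degree $d$ with no multiple fixed point. A fixed point with multiplier $\lambda_i$ has *weight* $m_i=1/(1-\lambda_i)$, the residue of $1/(z-f(z))$ there. In these coordinates the multiplier map is
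$$\Phi:\mathrm{MP}'_d\to V/\mathfrak S_d,\qquad V=\Big\{m\in(\mathbb C^*)^d:\sum m_i=0\Big\}.$$
Let $\mathrm{pr}:V\to V/\mathfrak S_d$ be the projection, and put $F(m)=\#\Phi^{-1}(\mathrm{pr}(m))$.

Call a nonempty set $I\subseteq\{1,\dots,d\}$ *balanced* if $\sum_{i\in I}m_i=0$, and write $m_I=(m_i)_{i\in I}$. We use the following notation.

* $\mathcal I(m)$ is the family of proper balanced sets.
* $\mathcal K(m)$ is the family of nonempty sets on which $m_i$ is constant. The pair $(\mathcal I(m),\mathcal K(m))$ is the *type* of $m$.
* $\Pi(m)$ is the set of partitions of $\{1,\dots,d\}$ into balanced blocks, including the one-block partition.
* $\mu_n$ is the group of $n$-th roots of unity.

Let $\nu_1,\dots,\nu_q$ be the distinct weights, with multiplicities $\kappa_1,\dots,\kappa_q$. Put $g_w=\gcd_j(\kappa_j-\delta_{jw})$, and let $T$ be the set of positive integers dividing some $g_w$. If $t\ge2$ divides $g_w$, then $t$ determines $w$, as the only index with $t\nmid\kappa_w$. In that case put $\kappa_j[t]=(\kappa_j-\delta_{jw})/t$. Let $m[t]$ consist of $\kappa_j[t]$ copies of $t\nu_j$ for each $j$, followed by $\nu_w$. This is a weight vector of length $(d-1)/t+1$. Also put $m[1]=m$ and $\kappa_j[1]=\kappa_j$.

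**Theorem A** ([S1, Main Theorem 3]). *Define $e_\pi$ for $\pi\in\Pi(m)$ with $|\pi|\ge2$, then $s(m)$, then $c_t$ for $t\in T$, by the triangular equations*
$$\prod_{I\in\pi}(|I|-1)!=\sum_{\substack{\pi'\in\Pi(m)\\ \pi'\text{ refines }\pi}}e_{\pi'}\prod_{I\in\pi}\frac{(|I|-1)!}{(|I|-\chi_I(\pi'))!},\tag{1}$$
$$s(m)=(d-2)!-\sum_{|\pi|\ge2}e_\pi\frac{(d-2)!}{(d-|\pi|)!},\tag{2}$$
$$\sum_{b\in T,\ t\mid b}\frac tb\,c_b=\frac{s(m[t])}{\prod_j\kappa_j[t]!}.\tag{3}$$
*Here $\chi_I(\pi')$ is the number of blocks of $\pi'$ inside $I$. Then $e_\pi$, $s(m)$ and $c_t$ are nonnegative integers, and $F(m)=\sum_{t\in T}c_t$.*

**Theorem B** ([S1, Main Theorem 1]). *Let $d\ge4$.*

1. *$0\le F(m)\le(d-2)!$.*
2. *$F(m)$ is computed in finitely many steps from the type of $m$.*
3. *If $\mathcal I(m)\subseteq\mathcal I(m')$ and $\mathcal K(m)\subseteq\mathcal K(m')$, then $F(m)\ge F(m')$.*
4. *$F(m)=(d-2)!$ if and only if $\mathcal I(m)=\emptyset$ and the $m_i$ are distinct.*
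5. *If $m$ is proportional to an integer vector $(n_i)$ with $\sum|n_i|\le2(d-2)$, then $F(m)=0$.*
6. *The converse of 5 holds. (In [S1] this is asserted for $d\le7$.)*
7. *If $m$ is proportional to an integer vector with $|n_i|\le2$ and $\sum|n_i|=2(d-1)$, then the fibre contains $z+\rho(z^2-1)C'(z)$ for some $\rho\neq0$, where $C$ is the Chebyshev polynomial of degree $d-1$.*

**Theorem C** ([S1, Main Theorem 2]).

1. *If $m,m'$ have the same type, they have neighbourhoods $U,U'$, which are components of $\mathrm{pr}^{-1}(\mathrm{pr}\,U)$ and $\mathrm{pr}^{-1}(\mathrm{pr}\,U')$, and there is a type-preserving biholomorphism $U\to U'$ sending $m$ to $m'$. It descends to a biholomorphism $\mathrm{pr}\,U\to\mathrm{pr}\,U'$, which lifts to a biholomorphism $\Phi^{-1}(\mathrm{pr}\,U)\to\Phi^{-1}(\mathrm{pr}\,U')$.*
2. *Fix a type $(\mathcal I,\mathcal K)$. Then $\Phi$ is (a) proper over $\mathrm{pr}\{m:\mathcal I(m)=\mathcal I\}$, and (b) a local homeomorphism over $\mathrm{pr}\{m:\mathcal K(m)=\mathcal K\}$. (c) Over the image of the vectors of type $(\mathcal I,\mathcal K)$, each component of the preimage is an unbranched covering.*

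## 2. Earlier work and what is new

Fujimura [F] found the generic count $(d-2)!$ and a form of the moment equations (5) below. I know three approaches to the count for arbitrary weights.

* Sugiyama [S1] develops a Bézout theorem for excess and embedded components. He computes their multiplicities using a nested induction of inequalities and families of branched coverings. In [S2] he derives a closed formula from that result.
* Chen and Prado [CP] count differentials with one zero and prescribed residues, also allowing higher-order poles. They use intersection theory on the multi-scale compactification.
* The flat geometry of $dz/(z-f(z))$ translates the problem into a count of plane trees; see Gendron and Tahar [GT2]. Kochetkov [K] enumerated weighted plane trees, and I recall a recent bijective treatment by Lu and Song. This route needs a classification of the flat surfaces, uniformization, and a separate enumeration.

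Statement B6 for all $d$ is known from [GT1]. These attributions are from memory, as I could not search the literature. None of these works is used as an input below.

Call a vector $x$ *centred* if $\sum x_i=0$, and put $P_x(z)=\prod(z-x_i)$. Let $N(m)$ be the number of centred vectors $x$ with distinct entries such that $1/P_x'(x_i)=m_i$ for all $i$. The heart of the three theorems is the following identity, equivalent to one in [S1].

**Key identity.** *For every $m\in V$,*
$$\sum_{\pi\in\Pi(m)}\frac{d!}{(d-|\pi|)!}\prod_{I\in\pi}N(m_I)=d!.\tag{4}$$

**The new contribution is a direct proof of (4):** both sides count the simple solutions of one explicit system, (7) below. Its tools are polynomial interpolation, residues, the implicit function theorem, and Bézout's theorem for transverse intersections. It needs no intersection multiplicities, compactified moduli space, tree enumeration or induction. Lemma 2 and Section 4 replace the excess-intersection analysis in Sections 5–8 of [S1].

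The use of cluster coordinates, and the general lines of Sections 5 and 7, follow [S1]. The deductions from (4) are included in full.

## 3. The moment equations

For a weight vector $m$ of length $n$ and $x\in\mathbb C^n$, put $p_k(x)=\sum m_ix_i^k$, so that $p_0=0$. On centred vectors consider the system
$$p_1(x)=\dots=p_{n-2}(x)=0,\qquad p_{n-1}(x)=1.\tag{5}$$
A solution of a square system is *simple* if the Jacobian is invertible there. We use the expansion at infinity
$$\sum_i\frac{m_i}{z-x_i}=\sum_{k\ge1}p_k(x)z^{-k-1}.\tag{6}$$

**Lemma 1.** *The solutions of (5) are the vectors counted by $N(m)$. They are simple, hence finite in number. If the right side $1$ is replaced by any nonzero constant, there are again $N(m)$ solutions, all simple.*

*Proof.* By (6), the system says that the polynomial $P_x(z)\sum m_i/(z-x_i)$ tends to $1$ at infinity, that is, $\sum m_i/(z-x_i)=1/P_x(z)$. This holds exactly when the $x_i$ are distinct and $m_i=1/P_x'(x_i)$.

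A centred vector $v$ in the kernel of the Jacobian satisfies $\sum m_iv_ix_i^k=0$ for $0\le k\le n-2$. The Vandermonde matrix $(x_i^k)_{0\le k\le n-2}$ has a one-dimensional kernel, which contains $m$. So $v$ is constant, and hence zero. The last assertion follows by scaling $x$. ∎

**Lemma 2.** *Suppose that, along a sequence, $\xi\to0$ is centred, $\varepsilon\ne0$, $p_k(\xi)=O(\varepsilon)$ for $k\le n-2$, and $p_{n-1}(\xi)/\varepsilon$ has a finite nonzero limit. Then $\|\xi\|^{n-1}=O(\varepsilon)$.*

*Proof.* Put $y=\xi/\|\xi\|$. Since $\|\xi\|^{n-1}=p_{n-1}(\xi)/p_{n-1}(y)$, it suffices to show that $p_{n-1}(y^0)\neq0$ whenever $y\to y^0$ along a subsequence.

For $k\le n-2$ we have $p_k(y)/p_{n-1}(y)=O(\|\xi\|^{n-1-k})\to0$. Multiplying (6) by $P_y/p_{n-1}(y)$ and taking polynomial parts therefore gives
$$\frac1{p_{n-1}(y)}\sum_i\frac{m_i}{z-y_i}\longrightarrow\frac1{P_{y^0}(z)},$$
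locally uniformly away from the roots of $P_{y^0}$.

As $y^0$ is centred and nonzero, $P_{y^0}$ has $l\ge2$ distinct roots. Some residue $r$ of $1/P_{y^0}$ is nonzero. Otherwise it would have a rational primitive of degree $n-l$ with a zero of order $n-1$ at infinity, which is impossible.

Integrating around that root gives $M/p_{n-1}(y)\to r$, where $M$ is a fixed sum of weights. Hence $M\ne0$ and $p_{n-1}(y^0)=M/r\ne0$. ∎

## 4. Proof of the key identity

For $\zeta=(\zeta_1,\dots,\zeta_d)$ and $(\zeta_0:\zeta)\in\mathbb P^d$, consider the conditions
$$\boxed{\ \sum_{i=1}^d m_i\varphi(\zeta_i)=\varepsilon\,\operatorname{Res}\left(\varphi'(z)\,\frac{z^d-\zeta_0^d}{P_\zeta(z)}\right)\quad\text{for all }\varphi\in\mathbb C[z],\ \deg\varphi\le d.\ }\tag{7}$$
Here $\operatorname{Res}$ is the sum of all finite residues, that is, the coefficient of $z^{-1}$ in the expansion at infinity. A constant $\varphi$ gives no condition. The monomials $z^k$ give
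$$p_k(\zeta)=\varepsilon k\big(h_k(\zeta)-\delta_{kd}\,\zeta_0^d\big),\qquad k=1,\dots,d,$$
where $h_k$ is the complete homogeneous symmetric polynomial. Thus (7) is a system of homogeneous equations of degrees $1,\dots,d$.

Call $\alpha\in\mathbb C^d$ *admissible* if the level sets of $i\mapsto\alpha_i$ are balanced. They then form a partition $\pi(\alpha)\in\Pi(m)$, whose blocks have size at least $2$.

> **Claim.** For small $\varepsilon\neq0$, all solutions of (7) are simple and have $\zeta_0\ne0$. In the chart $\zeta_0=1$, exactly $\prod_{I\in\pi(\alpha)}N(m_I)$ of them lie near each admissible $\alpha\in(\mu_d)^d$, and there are no others.

A partition $\pi\in\Pi(m)$ arises from exactly $d!/(d-|\pi|)!$ such points $\alpha$. So the Claim and Bézout's theorem give (4).

### Step 1. The equations near an admissible point

Let $\alpha\in\mathbb C^d$ be admissible. Below, $I$ and $J$ range over $\pi(\alpha)$. Use the linear coordinates
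$$\zeta_i=a_I+\xi_i\quad(i\in I),\qquad \xi_I=(\xi_i)_{i\in I}\text{ centred}.$$
The point $\alpha$ has coordinates $(a^0,0)$, and near it the $a_I$ are distinct. Moments $p_k(\xi_I)$ are taken with the weights $m_I$.

By the Chinese remainder theorem, the polynomials of degree at most $d$, modulo constants, have a basis $\varphi_{I,k}$ $(1\le k\le|I|)$, holomorphic in $a$, such that
$$\varphi_{I,k}'\equiv\delta_{IJ}\,k(z-a_J)^{k-1}\pmod{(z-a_J)^{|J|}}\quad\text{for every }J.$$
Expand $\varphi_{I,k}$ at each $a_J$. The constant terms drop out of (7), because each $J$ is balanced. In this basis (7) becomes
$$p_k(\xi_I)+\sum_J\sum_{|J|<h\le d}b_{I,k,J,h}(a)\,p_h(\xi_J)=\varepsilon\,\eta_{I,k}(a,\xi,\zeta_0),\qquad1\le k\le|I|,\tag{8}$$
with $b$ and $\eta$ holomorphic.

At $\xi=0$ we have $P_\zeta=\prod_J(z-a_J)^{|J|}$, and only the pole $a_I$ contributes to $\eta_{I,k}$. With $D_I=\prod_{J\ne I}(a_I-a_J)^{|J|}$, we get
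$$\eta_{I,|I|}(a,0,\zeta_0)=\frac{|I|\,(a_I^d-\zeta_0^d)}{D_I},\tag{9}$$
$$\eta_{I,|I|-1}(a,0,\zeta_0)=\frac{(|I|-1)\,d\,a_I^{d-1}}{D_I}\qquad\text{if }a_I^d=\zeta_0^d.\tag{10}$$

### Step 2. Where the solutions go

Take any sequence of solutions with $0\ne\varepsilon\to0$. After choosing representatives and passing to a subsequence, $(\zeta_0,\zeta)\to(\alpha_0,\alpha)\ne0$. Then $\sum m_i\varphi(\alpha_i)=0$ for all $\varphi$ of degree at most $d$. By interpolation $\alpha$ is admissible. So (8) applies, with $\xi\to0$.

Let $\Delta=\max\{|p_k(\xi_I)|:I\in\pi(\alpha),\ k<|I|\}$. For fixed $h\ge|I|$, the remainder of $z^h$ modulo $P_{\xi_I}$ tends to $0$, because $P_{\xi_I}\to z^{|I|}$. Evaluating this remainder at the $\xi_i$ and summing with weights gives
$$|p_h(\xi_I)|\le o(1)\,\Delta\qquad(h\ge|I|).\tag{11}$$
Now (8) gives $\Delta\le o(1)\Delta+O(|\varepsilon|)$, so $\Delta=O(\varepsilon)$. Using (8) and (11) again,
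$$p_k(\xi_I)/\varepsilon\longrightarrow\eta_{I,k}(a^0,0,\alpha_0)\qquad(1\le k\le|I|).\tag{12}$$

For $k=|I|$ this limit is $0$, by (11). Hence (9) gives $\alpha_i^d=\alpha_0^d$ for all $i$. In particular $\alpha_0\neq0$. We may therefore choose the representatives with $\zeta_0=1$, and then $\alpha\in(\mu_d)^d$.

For $k=|I|-1$ the limit (12) is nonzero, by (10). Lemma 2 now yields
$$\|\xi_I\|^{|I|-1}=O(\varepsilon)\quad\text{for every }I.\tag{13}$$

### Step 3. Counting the solutions

Fix an admissible $\alpha\in(\mu_d)^d$ and set $\zeta_0=1$. Substitute
$$\varepsilon=\tau^{d!},\qquad\xi_I=\tau_Ix_I,\qquad\text{where }\tau_I=\tau^{d!/(|I|-1)}.$$
Thus $\tau_I^{|I|-1}=\varepsilon$, and each $p_h(\xi_J)$ with $h\ge|J|$ is divisible by $\varepsilon\tau$. Divide equation $(I,k)$ of (8) by $\tau_I^k$ if $k<|I|$, and by $\varepsilon$ if $k=|I|$. The resulting system is holomorphic in $(a,x,\tau)$. At $\tau=0$ it reads
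$$\begin{aligned}p_k(x_I)&=0\qquad(1\le k\le|I|-2),\\ p_{|I|-1}(x_I)&=\eta_{I,|I|-1}(a,0,1),\\ 0&=|I|\,(a_I^d-1)/D_I.\end{aligned}\tag{14}$$

The equations in the last line involve only $a$, and have $a^0$ as a simple solution. At $a=a^0$ the other equations split into one system for each block $I$. By (10) and Lemma 1, that system has $N(m_I)$ solutions, all simple. The Jacobian of (14) is block triangular, so (14) has exactly $\prod_IN(m_I)$ solutions with $a=a^0$, all simple.

By the implicit function theorem, each continues to a locally unique simple solution for small $\tau$. For $\tau\ne0$ these give distinct simple solutions of (7), which tend to $\alpha$ as $\tau\to0$.

Do this for every admissible $\alpha\in(\mu_d)^d$, and suppose there were further solutions along a sequence $\tau\to0$. By Step 2, a subsequence tends to one of these $\alpha$, and by (13) its coordinates $x$ are bounded. A further subsequence then converges to a solution of (14) with $a=a^0$. This contradicts local uniqueness.

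The Claim and the key identity are proved. ∎

**Example.** Identity (4) gives $N=1$ in length two and $N=2$ in length three. It then gives $N(1,1,-1,-1)=0$ and $N(1,-1,2,-2)=3$. For $m=(1,1,2,-1,-1,-2)$ it reads
$$720=6N(m)+30\,(0+4\cdot3+2\cdot2)+120\cdot2.$$
So $N(m)=0$, in agreement with Example 1 of [S1].

## 5. Proof of Theorem A

**Normal form.** Let $X$ be the set of centred vectors in $\mathbb C^d$ with distinct entries. Every class in $\mathrm{MP}'_d$ contains a polynomial $z-P_x(z)$ with $x\in X$. The vector $x$ is unique up to permutation and multiplication by $\mu_{d-1}$. Thus
$$\mathrm{MP}'_d=X/(\mathfrak S_d\times\mu_{d-1}),$$
and $\Phi$ is induced by
$$\Psi:X\to V,\qquad\Psi(x)_i=1/P_x'(x_i).$$
Differentiating (5) with $m=\Psi(x)$ shows that $\ker d\Psi$ lies in the kernel of the Jacobian in Lemma 1. So **$\Psi$ is a local biholomorphism and $\Phi$ is open**. The fibre $\Psi^{-1}(m)$ has $N(m)$ points, and $\mu_{d-1}$ acts freely on it.

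**Equations (1) and (2).** Apply (4) to $m_I$, divide by $|I|$, and multiply over $I\in\pi$. The result is (1) with $\prod_{J\in\pi'}N(m_J)$ in place of $e_{\pi'}$. This identifies the $e_\pi$, and dividing (4) by $d(d-1)$ then identifies $s(m)$:
$$e_\pi=\prod_{I\in\pi}N(m_I),\qquad s(m)=\frac{N(m)}{d-1}.\tag{15}$$
Both are nonnegative integers.

**Equation (3).** The set $\mathcal P=\{P_x:\Psi(x)=m\}$ has $N(m)/\prod\kappa_j!$ elements. The group $\mu_{d-1}$ acts on it by rotating the roots, and the orbits are the points of the fibre of $\Phi$. Let $c'_b$ be the number of orbits with stabilizer $\mu_b$. For $t\mid d-1$, the number of polynomials fixed by $\mu_t$ is
$$\sum_{b:\ t\mid b}\frac{d-1}{b}\,c'_b.\tag{16}$$

Suppose $\mu_t$ fixes $P$, with $t\ge2$. The nonzero roots fall into orbits of size $t$, on each of which the weight is constant. Since $d\equiv1\pmod t$, the origin is also a root. If its weight is $\nu_w$, then $t\mid g_w$. In particular, $c'_b=0$ for $b\notin T$.

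Such a $P$ has the form $zR(z^t)$. Put $\widehat P(y)=yR(y)$. Then
$$P'(0)=\widehat P'(0),\qquad P'(x_i)=t\,\widehat P'(x_i^t)\quad(x_i\ne0).$$
Every polynomial $zR(z^t)$ has centred roots. So, for $t\in T$ with $t\geq 2$, the map $P\mapsto\widehat P$ is a bijection from the fixed set of $\mu_t$ onto the monic polynomials with simple roots and weights $m[t]$, the last weight being at $0$. Labelling the nonzero roots and then centring produces each vector counted by $N(m[t])$ exactly once. Hence (16) equals
$$\frac{N(m[t])}{\prod_j\kappa_j[t]!}=\frac{d-1}{t}\cdot\frac{s(m[t])}{\prod_j\kappa_j[t]!}.$$
This also holds for $t=1$. So the $c'_b$ satisfy (3). Therefore $c_b=c'_b$ and $F(m)=\sum c_b$. ∎

## 6. Proof of Theorem B

**Parts 1 and 4.** The fibre is the quotient of the $s(m)$-element set $\Psi^{-1}(m)/\mu_{d-1}$ by the stabilizer of $m$ in $\mathfrak S_d$. By (2) and (15),
$$F(m)\le s(m)\le(d-2)!.$$
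Both are equalities if the weights are distinct and $\mathcal I(m)=\emptyset$.

If $\mathcal I(m)\ne\emptyset$, a partition $\pi$ into minimal balanced sets has $e_\pi=\prod(|I|-1)!>0$, so the second inequality is strict. If $m_i=m_j$ with $i\neq j$, the transposition $(i\,j)$ fixes no point of $\Psi^{-1}(m)/\mu_{d-1}$, because a rotation fixing $d-2\ge2$ points is the identity. Then $F(m)\le s(m)/2$.

**Part 2.** By Theorem A, it suffices to recover $\mathcal I(m[t])$ from the type of $m$. A set of entries of $m[t]$ omitting the last one is balanced exactly when the corresponding set of $t$ times as many entries of $m$ is balanced. The other proper balanced sets are the complements of these.

**Part 3.** The type records which of the linear forms $\sum_{i\in I}m_i$ and $m_i-m_j$ vanish. So $m'+\varepsilon m$ has the type of $m$ for small $\varepsilon\ne0$. Since $\Phi$ is open, disjoint neighbourhoods of the points over $\mathrm{pr}(m')$ each meet every sufficiently near fibre. Hence $F(m)=F(m'+\varepsilon m)\ge F(m')$.

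**Part 5.** Suppose $\Psi(x)=m$ is proportional to the integer vector $(n_i)$. The rational function $R=\prod(z-x_i)^{n_i}$ has $R(\infty)=1$, and $R'/R$ is a nonzero multiple of $1/P_x$. So $R-1$ vanishes to order $d-1$ at infinity. Thus $\frac12\sum|n_i|=\deg R\ge d-1$.

**Part 6.** This argument combines an edge exchange that I recall from [PZ] with the standard gluing of cylinders, as in [GT1]. Assume $N(m)=0$, and first let $m$ be real.

Consider forests on $\{1,\dots,d\}$ whose edges join weights of opposite sign and carry positive lengths, with total length $|m_i|$ at each vertex $i$. Such a forest exists: join two vertices of opposite sign by an edge of length $\min(|m_i|,|m_j|)$, subtract this from both absolute weights, discard exhausted vertices, and repeat. Choose a forest with the fewest components.

Suppose it is a tree, and draw it on the sphere. The dual graph has one vertex $o$ and $d-1$ loops, and cuts the sphere into $d$ discs, one around each vertex $i$. Give each loop the length of its dual edge. Identify the $i$-th disc, punctured at $i$, with the half-cylinder
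$$\{u\in\mathbb C:\operatorname{Im}(u/m_i)>0\}/m_i\mathbb Z,$$
respecting orientation and boundary lengths. Each loop separates an upper half-cylinder from a lower one, so the gluing maps are translations.

We obtain a complex structure and a nowhere vanishing form $\omega=2\pi\sqrt{-1}\,du$. Both extend holomorphically over the cone point $o$, where $\omega$ may vanish. At vertex $i$, the coordinate $\exp(2\pi\sqrt{-1}\,u/m_i)$ shows that $\omega$ has a simple pole with residue $m_i$. A compact Riemann surface of genus zero is $\mathbb P^1$. Placing $o$ at infinity makes $\omega$ a constant multiple of $dz/P_x$, and an affine change makes the constant $1$ and $x$ centred. This contradicts $N(m)=0$.

So the forest is disconnected. Suppose edges $ij$ and $i'j'$ in different components have lengths $\ell<\ell'$, where $m_i,m_{i'}>0$. Delete $ij$, shorten $i'j'$ by $\ell$, and add edges $ij'$ and $i'j$ of length $\ell$. This merges two trees into one, contradicting minimality. Every component has an edge, so all edges have the same length $\ell$. There are at most $d-2$ edges. Hence $m/\ell$ is an integer vector with $\sum|m_i/\ell|\le2(d-2)$.

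Now let $m$ be complex. For all but finitely many $\theta\in[0,\pi)$, the real vector $m^\theta=\operatorname{Re}(e^{\sqrt{-1}\theta}m)$ has the same balanced sets as $m$. By (1), (2) and (15), $N$ depends only on these sets, so $N(m^\theta)=0$. Thus each such $m^\theta$ is proportional to one of the finitely many integer vectors in Part 5. Two values of $\theta$ give the same vector, so $\operatorname{Re}m$ and $\operatorname{Im}m$ are both multiples of it.

**Part 7.** Exactly two of the $n_i$ are $\pm1$, and the rest are $\pm2$. Since $\sum n_i=0$, those two have opposite signs for even $d$ and equal signs for odd $d$. This determines $(n_i)$ up to order and overall sign.

The identity $(z^2-1)C'^2=(d-1)^2(C^2-1)$ gives
$$\frac{2(d-1)^2}{(z^2-1)C'}=\frac{d}{dz}\log\frac{C-1}{C+1}.$$
The residues on the right are $\pm1$ at the two points $z=\pm1$, and $\pm2$ at the $d-2$ critical points of $C$. They therefore form such a vector. Choosing $\rho$ scales them to $m$. ∎

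## 7. Proof of Theorem C

Over any subset $Z\subseteq V$ on which $N$ is constant, $\Psi$ is a finite covering, possibly empty. Indeed, the $N(m)$ local inverses at $m\in Z$ exhaust the fibres over nearby points of $Z$. Recall also that $N(m)$ depends only on $\mathcal I(m)$.

The set $\Sigma$ of vectors of a given type is the complement of finitely many hyperplanes in a complex linear space. It is therefore a connected manifold.

**Part 1.** Join $m$ to $m'$ by a polygonal path $\gamma$ in $\Sigma$. All its points have the same stabilizer $G\subseteq\mathfrak S_d$. Let $B$ be a small Euclidean ball about $0$ in the hyperplane $\sum b_i=0$, and put $U=m+B$ and $U'=m'+B$.

For $b\in B$, the type is constant along $\gamma+b$. Indeed, each defining linear form either vanishes on $\gamma$, and so is constant on $\gamma+b$, or has no zero on $\gamma+B$. In particular, the translation $U\to U'$ preserves types.

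By the covering property, the paths $\gamma+b$ lift uniquely from every starting point. This gives a bijection $\Psi^{-1}(U)\to\Psi^{-1}(U')$ over the translation. It is biholomorphic, because the lifts follow the flows of holomorphic vector fields, namely the pullbacks of constant fields by $\Psi$. By uniqueness of lifts it commutes with $G\times\mu_{d-1}$.

For small $B$, permutations outside $G$ move each of $U,U'$ off itself. Taking quotients gives the required maps.

**Part 2(a).** The function $N$ is constant on the full preimage in $V$ of the given set. So $\Psi$ is proper over that preimage, and properness passes to quotients by finite groups.

**Part 2(b).** Let $Z\subseteq V$ be the full preimage of the given set. The stabilizers of its points all have the same order, and the stabilizer of a point near $m$ is contained in that of $m$. So stabilizers are locally constant on $Z$, and $\mathrm{pr}|_Z$ is locally injective. Hence $\mathrm{pr}\circ\Psi$ is locally injective on $\Psi^{-1}(Z)$. The quotient map $X\to\mathrm{MP}'_d$ is open, so $\Phi$ is locally injective over $\mathrm{pr}\,Z$. Being also continuous and open, it is a local homeomorphism there.

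**Part 2(c).** The families $\mathcal I(m)$ and $\mathcal K(m)$ can only shrink under small perturbations of $m$. So the distinct $\mathfrak S_d$-translates of $\Sigma$ are open and closed in their union. As in (b), $\mathrm{pr}$ is a local homeomorphism from this union onto $\mathrm{pr}\,\Sigma$, which is therefore a connected manifold. By (a) and (b), $\Phi$ is a proper local homeomorphism over it. Hence it is a covering, and so is its restriction to each component. ∎
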